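\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BH}{\mathcal{B}(\mathcal{H})}
\newcommand{\KH}{\mathcal{K}(\mathcal{H})}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
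\newcommand{\bv}{\mathbf{v}}
\newcommand{\cl}{\mathbf{cl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A short proof of the preservation theorem for\\
joint essential matricial ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bA=(A_1,\dots,A_m)$ be a tuple of bounded operators on an infinite
dimensional Hilbert space, and let $\pi(\bA)$ be its image in the Calkin
algebra. Li, Paulsen and Poon showed that the {\bf joint essential
$q$-matricial range} $W^q_{ess}(\bA)$ coincides with the {\bf joint
$q$-matricial range} $W^q(\pi(\bA))$. They also showed that, given $N$, a single
compact perturbation $\bA+\bK$ satisfies
$$\cl(W^q_s(\bA+\bK))=W^q(\bA+\bK)=W^q_{ess}(\bA)\qquad(1\le q\le N),$$
where $W^q_s$ is the spatial range, and that the bound on $q$ can be dropped
when $W^1_{ess}(\bA)$ is a simplex. We give a short proof of these results that
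quotes no lifting theorem, no dilation theorem and no form of Glimm's lemma.
The perturbation is written down in one step from a positive compact operator
that dominates a norm compact family of negative parts. The spatial statement
comes from a nearest point argument in a Euclidean space.
\end{abstract}

AMS Classification. 47A12, 47A13, 46L07

Keywords. Joint matricial range, compact perturbation, Calkin algebra,
$N$-positive lifting.

\section{Introduction}

Throughout, $\cH$ is an infinite dimensional complex Hilbert space, not
necessarily separable. We write $\BH$ and $\KH$ for the bounded and the compact
operators on $\cH$, and $\pi:\BH\to\cQ=\BH/\KH$ for the quotient map. Maps are
applied to tuples coordinatewise, and ``ucp'' stands for unital completely
positive.

A tuple $\ba=(a_1,\dots,a_m)$ in a unital C*-algebra $\cA$ has
{\bf joint $q$-matricial range}
$$W^q(\ba)=\{\Phi(\ba):\ \Phi:\cA\to M_q \hbox{ is ucp}\}.$$
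This set is compact, because the ucp maps into $M_q$ are compact for pointwise
convergence. It is also {\bf $C^*$-convex}: if $\bB_1,\dots,\bB_r$ belong to it
and $L_1,\dots,L_r\in M_q$ satisfy $\sum_i L_i^*L_i=I_q$, then
$\sum_i L_i^*\bB_iL_i$ belongs to it, since $\sum_i L_i^*\Phi_i(\cdot)L_i$ is
ucp whenever the $\Phi_i$ are. A tuple $\bA\in\BH^m$ also has a
{\bf joint spatial $q$-matricial range}
$$W^q_s(\bA)=\{(X^*A_1X,\dots,X^*A_mX):\ X:\IC^q\to\cH \hbox{ is an isometry}\}$$
and a {\bf joint essential $q$-matricial range}
$$W^q_{ess}(\bA)=\bigcap\{\cl(W^q_s(\bA+\bK)):\ \bK\in\KH^m\},$$
where $\cl$ is the norm closure.

The main theorem of Li, Paulsen and Poon \cite[Theorems 2.2 and 3.1]{LPP} says
that for each $N$ some $\bK\in\KH^m$ satisfies
\begin{equation}\label{four}
\cl(W^q_s(\bA+\bK))=W^q(\bA+\bK)=W^q(\pi(\bA))=W^q_{ess}(\bA)
\end{equation}
for $q=1,\dots,N$. For a self-adjoint tuple whose range $W^1_{ess}(\bA)$ is a
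simplex, they obtain (\ref{four}) for all $q$ at once. The single operator case
goes back to Narcowich and Ward \cite{NW} and to Smith and Ward \cite{SW}, and
the case $q=1$ to M\"uller \cite{M}.

The proof in \cite{LPP} rests on two substantial results. One is the theorem of
Bunce and Salinas \cite{BS}, a matrix form of Glimm's lemma (see also
\cite{Ar}). The other is the existence of unital $N$-positive liftings of finite
dimensional operator systems. This is quoted from Kavruk \cite{K}, who reaches
it through $k$-maximal operator system structures and the duality between
exactness and the lifting property. The lifting theorem is due to
Vesterstr{\o}m \cite{V} for $N=1$ and to Robertson and Smith \cite{RS} in
general. As Pisier recounts in \cite[Section 2]{Pi}, Robertson and Smith prove
the case $N=1$ directly and use an averaging argument for larger $N$. Theirs is
the earlier work closest to ours. We rely on Pisier's description of it, and
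claim no novelty for our lifting argument when $N=1$.

In this paper we prove (\ref{four}) without quoting either result. We work at
level $N$ from the start, and need no averaging, no tensor product theory, no
quasicentral approximate unit and no passage from approximate to exact
liftings. If the $A_j$ are self-adjoint and $1,\pi(A_1),\dots,\pi(A_m)$ are
linearly independent, the perturbation is simply
$$A_j+K_j=(I+T)^{-1/2}(A_j+c_jT)(I+T)^{-1/2},$$
where the $c_j$ are real numbers and $T$ is any sufficiently large positive
compact operator.

Several ingredients are familiar. Lemma \ref{dominate} is a case of the order
boundedness of compact sets studied by Wickstead \cite{W}. Faithful states on
finite dimensional operator systems come from Choi and Effros \cite{CE}, and
conjugating a lifting to make it unital is standard; see \cite[Section 2]{Pi}.
The choice of vectors that kills cross terms in Theorem \ref{spatial} is the
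usual device for essential numerical ranges; see \cite{LP} and
\cite[Lemma 3.4]{LPP}. Our contribution is the short route through these
ingredients.

For a linear map $\phi$ we put $\phi_N={\rm id}_{M_N}\otimes\phi$, and call
$\phi$ {\bf $N$-positive} if $\phi_N$ is positive. The positive and negative
parts of a self-adjoint element $y$ are $y_+$ and $y_-$, so that $y=y_+-y_-$.
Beyond elementary facts about states and the spectral theorem, we use only the
following textbook result \cite[Theorems 6.1 and 6.2]{P0}, which is also used
in \cite{LPP}.
\begin{itemize}
\item[(E)] If $\cS$ is an operator system (a unital self-adjoint subspace) in a
unital C*-algebra $\cA$, then every unital $q$-positive map $\cS\to M_q$ extends
to a ucp map $\cA\to M_q$.
\end{itemize}

\section{Basic results}

We begin with the case of the Bunce--Salinas theorem that is needed.

\begin{theorem}\label{spatial}
If $\bA\in\BH^m$ and $q\ge1$, then
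$W^q(\pi(\bA))\subseteq\cl(W^q_s(\bA))$.
\end{theorem}

\begin{proof}
Passing to real and imaginary parts, we may take the $A_j$ self-adjoint. Let
$\Phi:\cQ\to M_q$ be ucp, and put $A_0=I$ and $\bB=(\Phi(\pi(A_j)))_{j=0}^m$.
We work in the Euclidean space of $(m+1)$-tuples of Hermitian $q\times q$
matrices, with $\la\bR,\bZ\ra=\sum_j\tr(R_jZ_j)$. For a linear map
$X:\IC^q\to\cH$ put
$$\Gamma(X)=(X^*A_jX)_{j=0}^m,$$
and let $\cC$ be the closure of the set of all $\Gamma(X)$. It suffices to show
that $\bB\in\cC$. Indeed, if $\Gamma(X_n)\to\bB$, then $X_n^*X_n\to I_q$, so for
large $n$ we can replace $X_n$ by the isometry $X_n(X_n^*X_n)^{-1/2}$ without
changing the limit.

Suppose that $\bB\notin\cC$. Let $\bZ$ be a point of $\cC$ nearest to $\bB$, and
put $\bR=\bB-\bZ$. Since $t\bZ\in\cC$ for all $t\ge0$, we have
$\la\bR,\bZ\ra=0$, and so $\la\bR,\bB\ra=\|\bR\|^2>0$. Consider the self-adjoint
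operator $L=\sum_jR_j^{\top}\otimes A_j$ on $\IC^q\otimes\cH$. Let
$e_1,\dots,e_q$ be the standard basis of $\IC^q$, put $u=\sum_ie_i\otimes e_i$,
and identify each $Y:\IC^q\to\cH$ with the vector
$\xi_Y=\sum_ie_i\otimes Ye_i$. Expanding the inner products gives
$$\la L\xi_Y,\xi_Y\ra=\la\bR,\Gamma(Y)\ra
\qquad\hbox{and}\qquad
\la\Phi_q(\pi_q(L))u,u\ra=\la\bR,\bB\ra>0.$$
The second formula rules out $\pi_q(L)\le0$, so $L_+$ is not compact. Hence, for
some $\delta>0$, the spectral subspace $\cM$ of $L$ for $[\delta,\infty)$ is
infinite dimensional.

Choose $X_n$ with $\Gamma(X_n)\to\bZ$. For each $n$, the equations
$X_n^*A_jY=0$ $(0\le j\le m)$ impose finitely many linear conditions on $\xi_Y$.
They therefore have a solution $Y_n$ for which $\xi_{Y_n}$ is a unit vector in
$\cM$. As $\|Y_n\|\le1$, we may pass to a subsequence along which $\Gamma(Y_n)$
converges, say to $\bV$, and then $\la\bR,\bV\ra\ge\delta$. For $t>0$ the cross
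terms vanish in
$$\Gamma(X_n+\sqrt t\,Y_n)=\Gamma(X_n)+t\,\Gamma(Y_n),$$
so $\bZ+t\bV\in\cC$. But
$\|\bB-\bZ-t\bV\|^2\le\|\bR\|^2-2t\delta+t^2\|\bV\|^2<\|\bR\|^2$ for small
$t>0$, contrary to the choice of $\bZ$.
\end{proof}

The tuple $\pi(\bA)$ is unchanged by compact perturbations of $\bA$, so Theorem
\ref{spatial} gives the first of the inclusions
\begin{equation}\label{chain}
W^q(\pi(\bA))\subseteq W^q_{ess}(\bA)\subseteq\cl(W^q_s(\bA+\bK))
\subseteq W^q(\bA+\bK),
\end{equation}
valid for all $q$ and all $\bK\in\KH^m$. The second is the definition of
$W^q_{ess}(\bA)$. The third holds because compressions are ucp and
$W^q(\bA+\bK)$ is closed. It remains to choose $\bK$ so that the last set lies
in the first. For this we use the following lemma.

\begin{lemma}\label{dominate}
Let $\cF$ be a norm compact set of self-adjoint elements of $M_N(\KH)$. Then
there is a positive $T\in\KH$ with $F\le I_N\otimes T$ for all $F\in\cF$.
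\end{lemma}

\begin{proof}
After scaling, $\|F\|\le1$ on $\cF$. For a finite rank projection $P$ on $\cH$
write $\hat P=I_N\otimes P$. As $P$ increases to $I$, the uniformly bounded maps
$F\mapsto F-\hat PF\hat P$ tend to $0$ pointwise on $M_N(\KH)$, hence uniformly
on norm compact sets. For $F\in\cF$ define
$$F_0=F,\qquad F_{k+1}=F_k-\hat P_kF_k\hat P_k,$$
where the finite rank projection $P_k$ is chosen so that
$\|F_{k+1}\|\le2^{-k-1}$ for all $F\in\cF$ simultaneously. This is possible
because $\{F_k:F\in\cF\}$ is a continuous image of $\cF$. Then
$$F=\sum_{k\ge0}\hat P_kF_k\hat P_k\le\sum_{k\ge0}2^{-k}\hat P_k,$$
so $T=\sum_{k\ge0}2^{-k}P_k$ has the required property.
\end{proof}

\begin{theorem}\label{lift}
Let $\cS\subseteq\cQ$ be a finite dimensional operator system and let $N\ge1$.
There is a unital $N$-positive map $\psi:\cS\to\BH$ with $\pi(\psi(s))=s$ for
all $s\in\cS$.
\end{theorem}

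\begin{proof}
By lifting a self-adjoint basis of $\cS$ that contains $1$, we get a unital
self-adjoint linear map $\rho:\cS\to\BH$ with $\pi\circ\rho={\rm id}$. Since
$\dim\cS<\infty$, finitely many states separate the points of $\cS$. Their
average $\omega$ is strictly positive on nonzero positive elements. Put
$$\cP=\{x\in M_N(\cS):\ x\ge0,\ \omega_N(x)=I_N\}.$$
A nonzero positive $x\in M_N(\cS)$ has a nonzero diagonal entry, so
$\tr\omega_N(x)>0$. By finite dimensionality, there is $c>0$ with
$\tr\omega_N(x)\ge c\|x\|$ for all $x\ge0$. Thus the closed set $\cP$ is
bounded, and hence compact.

For $x\in\cP$ the operator $\rho_N(x)_-$ is compact, because its image under
$\pi_N$ is $x_-=0$, and it depends norm continuously on $x$. By Lemma
\ref{dominate}, there is a positive $T\in\KH$ with
$\rho_N(x)_-\le I_N\otimes T$ for all $x\in\cP$. Define
$$\sigma(s)=\rho(s)+\omega(s)T\qquad(s\in\cS).$$
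Then $\sigma_N(x)=\rho_N(x)+I_N\otimes T\ge0$ for $x\in\cP$.

Now take any positive $x\in M_N(\cS)$ and $\varepsilon>0$. Put
$y=x+\varepsilon1$. As $\omega_N(y)\ge\varepsilon I_N$, we can form the scalar
matrix $G=\omega_N(y)^{-1/2}$. Then $GyG\in\cP$, so
$$G\sigma_N(y)G=\sigma_N(GyG)\ge0,$$
and therefore $\sigma_N(y)\ge0$. Letting $\varepsilon\to0$ shows that $\sigma$
is $N$-positive. Finally, $\sigma(1)=I+T$ and $\pi(T)=0$, so we may take
$\psi=(I+T)^{-1/2}\sigma(\cdot)(I+T)^{-1/2}$.
\end{proof}

\section{Preservation theorems}

We can now prove the main theorem of \cite{LPP}.

\begin{theorem}\label{main}
Let $\bA\in\BH^m$. For every $N\ge1$ there is $\bK\in\KH^m$, with $K_j$
self-adjoint whenever $A_j$ is, such that
$$\cl(W^q_s(\bA+\bK))=W^q(\bA+\bK)=W^q(\pi(\bA))=W^q_{ess}(\bA)
\qquad(1\le q\le N).$$
In particular, for every $q$ the set $W^q_{ess}(\bA)$ equals $W^q(\pi(\bA))$ and
is $C^*$-convex.
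\end{theorem}

\begin{proof}
Apply Theorem \ref{lift} to the span $\cS$ of $1$, the $\pi(A_j)$ and their
adjoints, and put $K_j=\psi(\pi(A_j))-A_j$. This operator is compact, and it is
self-adjoint if $A_j$ is.

Let $q\le N$ and let $\Phi:\BH\to M_q$ be ucp. The map $\Phi\circ\psi$ is unital
and $q$-positive, so by (E) it extends to a ucp map $\cQ\to M_q$. The extension
sends $\pi(\bA)$ to $\Phi(\bA+\bK)$. Thus
$W^q(\bA+\bK)\subseteq W^q(\pi(\bA))$, and all four sets in (\ref{chain}) are
equal. For the last assertion take $N=q$.
\end{proof}

\begin{remark}
The finiteness of $N$ is what makes $\cP$ compact, and in general $\bK$ must
depend on $N$. Paulsen \cite{P} showed this for four self-adjoint operators and
Harris \cite{H1} for three. The case of two is the Smith--Ward problem, which
was open when \cite{LPP} appeared. It has recently been answered in the negative
by Scherer \cite{S}; see also \cite{H2}.
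\end{remark}

For a simplex, the case $N=1$ already controls every $q$. The proof in
\cite{LPP} uses a dilation theorem from \cite{BFL}. Following the familiar idea
behind that theorem (see also \cite[Theorem 4.1]{PSS} and
\cite[Section 3]{FLS}), we use barycentric coordinates directly. The simplex may
have any dimension $d\le m$.

\begin{theorem}\label{simplex}
Let $\bA\in\BH^m$ be self-adjoint, and suppose that $W^1_{ess}(\bA)$ is the
convex hull $\Delta$ of affinely independent points
$\bv_0,\dots,\bv_d\in\IR^m$. Then there is a self-adjoint $\bK\in\KH^m$ for
which {\rm(\ref{four})} holds for every $q\ge1$.
\end{theorem}

\begin{proof}
Take $\bK$ from Theorem \ref{main} with $N=1$, so that
$W^1(\bA+\bK)=W^1(\pi(\bA))=\Delta$. Choose states $\omega_k$ on $\cQ$ with
$\omega_k(\pi(\bA))=\bv_k$, and real affine functions $\lambda_k$ on $\IR^m$
with $\lambda_k(\bv_l)=\delta_{kl}$.

Let $\bB\in W^q(\bA+\bK)$, and put $E_k=\lambda_k(\bB)\in M_q$, reading the
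constant term of $\lambda_k$ as a multiple of $I_q$. For a unit vector
$u\in\IC^q$, the point $(\la B_ju,u\ra)_{j=1}^m$ lies in $W^1(\bA+\bK)=\Delta$,
and its barycentric coordinates are the numbers $\la E_ku,u\ra$. Since this
holds for every $u$,
$$E_k\ge0,\qquad\sum_kE_k=I_q,\qquad B_j=\sum_k(\bv_k)_jE_k.$$
Hence $\sum_k\omega_k(\cdot)E_k$ is a ucp map $\cQ\to M_q$ that sends $\pi(\bA)$
to $\bB$. So $W^q(\bA+\bK)\subseteq W^q(\pi(\bA))$, and (\ref{chain}) finishes
the proof.
\end{proof}

\section{A related result}

The argument for Theorem \ref{lift} also gives the general lifting theorem of
\cite{RS} and \cite{K}. This is not needed above.

\begin{proposition}
Let $\cJ$ be a proper closed ideal of a unital C*-algebra $\cA$, and let $\cS$
be a finite dimensional operator system. Every unital $N$-positive map
$\phi:\cS\to\cA/\cJ$ lifts to a unital $N$-positive map $\cS\to\cA$.
\end{proposition}

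\begin{proof}
Lemma \ref{dominate} holds with $\cJ$ in place of $\KH$: choose the $P_k$ from
an approximate unit of positive contractions in $\cJ$, note that
$\hat P_kF_k\hat P_k\le2^{-k}\hat P_k^2$, and take $T=\sum_k2^{-k}P_k^2$. Now
repeat the proof of Theorem \ref{lift}, with $\rho$ a unital self-adjoint linear
lifting of $\phi$. For $x\in\cP$, the element $\rho_N(x)_-$ lies in $M_N(\cJ)$
because $\phi_N(x)\ge0$.
\end{proof}

\end{document}
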